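\documentclass[aps,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{Multicritical Points of Every Order in Multiplex Networks with Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many multiplex networks the same link occurs in several layers. The multicritical points first attributed to this overlap were later found to belong to a directed variant of percolation, and in the uncorrelated Poisson multiplexes solved so far the mutually connected giant component (MCGC) has a single transition. Here we prove that the MCGC itself has multicritical points of every order. For a large number $M$ of layers and independent Poisson multidegrees, every exponent $\beta=1/k$ with $2\le k\le M^{\kappa}$ occurs, and the MCGC can undergo $M^{\kappa}$ hybrid transitions, where $\kappa>0$ is an absolute constant. We also determine, within message passing theory, the order of the onset for every pattern of overlap, and we show that the directed variant can emerge with $\beta=1/M$.
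\end{abstract}

\maketitle

\section{Introduction}

Infrastructures, transport systems and social groups are often described as multiplex networks, in which the same nodes are linked in $M$ different layers. When the layers depend on one another, robustness is measured by the mutually connected giant component (MCGC), the extensive set of nodes that is internally connected in every layer. Suppose that each node is kept with probability $p$ and that the layers are independent sparse random graphs. Then the fraction $S$ of nodes in the MCGC appears through a hybrid transition, that is, a jump followed by a square-root singularity \cite{Buldyrev,Son,Baxter12}. For two Erd\H{o}s--R\'enyi layers the size of the MCGC is known rigorously \cite{Molloy,JM}.

Real layers are seldom independent, and many of their links overlap \cite{Szell,Bianconi13}. Cellai \textit{et al.} \cite{Cellai13} proposed a message passing theory for this situation. In Poisson ensembles they found a tricritical point with exponent $\beta=1/2$ for two layers and a multicritical point with $\beta=1/3$ for three. It was then recognized that their equations describe a subset of the MCGC, now called the directed MCGC \cite{Min,CDB}. The correct equations for the MCGC were obtained for two layers in Refs.~\cite{Hu,Min,Baxter16} and for any $M$ in Refs.~\cite{CDB,BR}. In the uncorrelated two and three layer Poisson ensembles solved in these works, the multicritical points disappear, and a single hybrid transition remains unless the overlap is complete.

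Several transitions are known to occur when heterogeneity is built into the model, through correlated multidegrees \cite{Baxter16}, multimodal degree or activity distributions \cite{KB}, or a network of networks \cite{BD}. Critical points of arbitrary order have been obtained on hierarchical cell complexes by tuning their branching distribution \cite{BKZ}. To our knowledge, neither phenomenon has been found for the MCGC of a multiplex with independent Poisson multidegrees.

In this paper we show that overlap alone produces both. Our main result is that the MCGC of a Poisson multiplex can have a critical point with $\beta=1/k$ for any $k$, and any number of hybrid transitions, with only polynomially many layers. We prove this for the random multiplex itself as its size tends to infinity, without assuming that message passing is exact. The new critical points lie inside the percolating phase. We show that, in message passing theory, a multicritical point with a continuous onset is impossible for the MCGC at any $M$, whereas the directed MCGC has one with $\beta=1/M$.

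Section II defines the model. Section III classifies the onset of the MCGC and solves a family of multiplexes with nested multilinks. Section IV derives the multiple transitions and the multicritical points, and Section V contains our conclusions. Two Appendices complete the proofs.

\section{Poisson Multiplex with Overlap}

We label the layers by $[M]=\{1,\dots,M\}$ and identify a multilink \cite{Bianconi13} with the nonempty set $m\subseteq[M]$ of layers in which it is present. A multilink is \emph{full} if $m=[M]$ and \emph{private} if $|m|=1$. In a Poisson multiplex each pair of the $N$ nodes receives each multilink $m$ independently with probability $c_m/N$. The parameters $M$ and $c_m$ are fixed as $N\to\infty$, so only $O(1)$ pairs receive more than one multilink. We write $c_*=c_{[M]}$.

Each node is kept with probability $p$. A set of kept nodes is \emph{mutually connected} if it induces a connected graph in every layer. The union of two intersecting such sets is again mutually connected. We denote by $NS_N(p)$ the size of the largest one.

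The message passing theory of Refs.~\cite{CDB,BR} can be stated as follows. Let $R$ be the set of layers in which a kept node receives a message from its neighbors, the recipient excluded. Along a multilink $m$ the node sends the set
\begin{equation}
\begin{cases}R\cap m&\text{if }R\cup m=[M],\\ \emptyset&\text{otherwise.}\end{cases}
\label{msg}
\end{equation}
Given a law $\rho$ for $R$, let $\mathcal T_p\rho$ be the law of the union of the messages arriving along Poisson$(pc_m)$ multilinks of each type $m$, from independent senders of law $\rho$. The message increases with $R$, so $\mathcal T_p$ preserves stochastic domination. Iteration from $R=[M]$ therefore converges to a greatest fixed point $\rho_p$. It increases with $p$, and it dominates every $\rho$ that is dominated by $\mathcal T_p\rho$. The theory gives $S(p)=p\,\rho_p([M])$.

We call $p_0$ a \emph{critical point of order $k$} if, for some constant $b_0>0$,
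\begin{equation}
S(p)-S(p_0)\sim b_0\,(p-p_0)^{\beta},\qquad \beta=1/k,\qquad p\downarrow p_0 .
\end{equation}
An ordinary hybrid transition has order 2.

\section{Emergence and Growth of the MCGC}

\subsection{Order of the onset}

Assume that every layer has links, and let $p_c=\inf\{p:S(p)>0\}$. Only the products $pc_m$ enter $\mathcal T_p$, so we may allow any $p>0$ here.

\medskip\noindent\textbf{Result 1.} \emph{In message passing theory the onset is continuous if and only if some layer contains only full multilinks. In that case $S=p(1-e^{-c_*S})$ and $\beta=1$. In every other case $p_c<1/c_*$ and $S(p_c)>0$.}
\medskip

A layer with only full multilinks is contained in all the others. Mutual connectivity is then connectivity in that layer, and we have classical percolation. So suppose that the non-full multilinks with $c_m>0$ cover $[M]$.

We first show that $p_c<1/c_*$. Take $pc_*\le1$ and $0<q<1$. Consider the tree formed by a node and its descendants through full multilinks, and let $s$ be its size. Give each of its nodes Poisson$(pc_mq)$ copies of each non-full $m$, and let $\rho^0$ be the law of the union of all these sets. Then
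\begin{equation}
\rho^0([M])\ge\Psi=\Big\langle\prod_{m\ne[M],\,c_m>0}\big(1-e^{-pc_mqs}\big)\Big\rangle .
\end{equation}
If $\Psi\ge q$, then $\mathcal T_p\rho^0$ dominates $\rho^0$, because a full multilink transmits $R$ unchanged and a multilink $m$ transmits $m$ with probability at least $q$. Hence $S(p)>0$. At $pc_*=1$ the event $s\ge1/q$ has probability of order $\sqrt q$, so $\Psi>q$ for small $q$. By Fatou's lemma this persists at slightly smaller $p$. If $c_*=0$, take instead $q=1/2$ and $p$ large.

Next fix $p_1\in(p_c,1/c_*)$ and put $\bar c=p_1\sum_mc_m$. For a fixed point $\rho$ at $p\le p_1$, let $\nu=1-\rho(\emptyset)$. The number of nonempty incoming messages is Poisson with mean at most $\bar c\nu$. For $A\ne\emptyset$, the event $R=A$ requires either two such messages or one message equal to $A$. Along a non-full $m$, the latter requires the sender's set to be $A\cup([M]\setminus m)$, which is strictly larger than $A$. Thus
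\begin{equation}
(1-p_1c_*)\,\rho(A)\le\bar c^{\,2}\nu^2+\bar c\sum_{A'\supsetneq A}\rho(A').
\end{equation}
Downward induction on $|A|$ gives $\nu\le\nu^2/\nu_0$, with $\nu_0>0$ independent of $p$. So $\nu=0$ or $\nu\ge\nu_0$. The limit of $\rho_p$ as $p\downarrow p_c$ is a fixed point at $p_c$, and therefore $\rho_{p_c}$ has $\nu\ge\nu_0$.

Finally, suppose that under $\rho_{p_c}$ some layer $\alpha$ is never in $R$. By Eq.~(\ref{msg}), nonempty messages then travel only along multilinks that contain $\alpha$. Adding $\alpha$ to every nonempty $R$ thus gives a law that is dominated by its own update. This contradicts the maximality of $\rho_{p_c}$. Hence messages containing any given layer arrive at a positive rate. Since the arrivals are Poisson, they cover $[M]$ with positive probability, and $S(p_c)>0$.

\subsection{Nested multilinks}

We now introduce a family that can be solved for any number of layers. Divide $M=BD$ layers into $B$ blocks of $D$ layers. For $0\le j<B$, a \emph{shared link of type $j$} is present in the blocks $j+1,\dots,B$ and has mean degree $c_j$. Type 0 is the full multilink. In addition, each layer has private links of mean degree $a>0$. We put $\delta_j=pc_j$.

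To describe the effect of the private links, we mark each kept node in each layer independently with probability $1-z$, where $z=e^{-t}$ and $t>0$. A mark stands for a private link to the MCGC. Let $U$ be the largest set of kept nodes such that, in every layer $\alpha$, each cluster formed in $U$ by shared links contains an $\alpha$-mark. Let $\Phi_p(t)$ be the limiting fraction of the kept nodes that lie in $U$.

Because the shared links are nested, $U$ is found in one pass. At step $j=0,\dots,B-1$ we add the links of type $j$ between the remaining nodes, and then delete each cluster that lacks a mark in some layer of block $j+1$. A deleted node cannot belong to $U$. Moreover, a deletion removes whole clusters of the earlier steps, so it never spoils a condition that has already been checked.

Before step $j$, let $q_j$ be the fraction of the kept nodes that remain, and $n_{j,s}$ the fraction that remain and lie in clusters of size $s$. Initially $q_0=n_{0,1}=1$. The links of type $j$ form an independent random graph. Clusters of sizes $s_1,\dots,s_k$ with sum $s$ can be joined by $k-1$ links in $s_1\cdots s_k\,s^{k-2}$ ways, and they have no other link to the remaining nodes with probability $e^{-\delta_jq_js}$. As in multiplicative coagulation \cite{Aldous}, the fractions after merging are therefore
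\begin{equation}
\tilde n_{j,s}=e^{-\delta_jq_js}\sum_{k=1}^s\frac{(\delta_js)^{k-1}}{k!}\sum_{s_1+\dots+s_k=s}\ \prod_{i=1}^kn_{j,s_i}.
\label{merge}
\end{equation}
The deletion gives
\begin{equation}
n_{j+1,s}=(1-z^s)^D\,\tilde n_{j,s},\qquad q_{j+1}=q_j-\sum_{s\ge1}\big[1-(1-z^s)^D\big]\tilde n_{j,s},
\label{kill}
\end{equation}
and $\Phi_p(t)=q_B$. This function is continuous, because the last series has tails bounded by $Dz^s$. It is nondecreasing in $p$ and $t$, because more links or marks can only enlarge $U$.

From now on, for nested multiplexes, $S(p)$ denotes the largest root of
\begin{equation}
S=p\,\Phi_p(aS).
\label{fp}
\end{equation}
Appendix B proves that \emph{if $pc_0>1$ and $S$ is continuous at $p$, then $S_N(p)\to S(p)$ in probability}. Since $S(p)$ is monotone, its jumps and exponents are those of the actual MCGC.

The right-hand side of Eq.~(\ref{fp}) increases strictly with $p$. As in Ref.~\cite{KB}, it is convenient to use the value $p=P(S)$ at which a given $S$ is a root. Then $S(p)=\max\{S:P(S)\le p\}$. In particular, $S(p)$ skips the value $S$ whenever $P(S')\le P(S)$ for some $S'>S$.

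\section{Ensembles with Many Layers}

\subsection{Equivalent layers: a staircase of transitions}

The simplest case is $B=1$, with full multilinks of mean degree $c$ and private links. Here Eq.~(\ref{fp}) is the known equation for clusters of overlapping links \cite{Hu,Min},
\begin{equation}
S=p\,\big\langle(1-e^{-aSs})^M\big\rangle ,
\end{equation}
where $s\le\infty$ is the size of the cluster of a node in a random graph of mean degree $pc$.

\medskip\noindent\textbf{Result 2.} \emph{Let $a=2\log M$. For every $J$ there is a $c$ such that, for all large $M$, the MCGC has at least $J$ jumps, with heights bounded below independently of $M$.}
\medskip

Let $T_k(p)$ be the probability that $s\ge k$, and let $S_k=1/(2k)$, with $S_0=\infty$. For $S_k<S<S_{k-1}$, the factor $(1-M^{-2Ss})^M$ tends to 1 if $s\ge k$ and to 0 otherwise. Hence $P(S)$ converges, locally uniformly on this interval, to the solution $P_k(S)$ of $pT_k(p)=S$.

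Put $p_k=P_k(S_k)$ and $I_k=(p_kT_{k+1}(p_k),S_k)$, which is nonempty because $T_{k+1}<T_k$. Choose $c$ so large that $T_\infty(p)$ is close to 1 for $p\ge S_{J+1}$. Then $I_k\subset(S_{k+1},S_k)$ for $k\le J$. On $I_k$ we have $P_{k+1}(S)>p_k$, whereas $P_k(S')\to p_k$ as $S'\downarrow S_k$. So any compact subinterval of $I_k$ is skipped when $M$ is large. Since $pT_\infty(p)\le S(p)\le p$, the corresponding jump occurs near $p=S_k$, and the $J$ jumps are distinct.

The mechanism is that a cluster needs about $1/(2S)$ nodes to collect a private link to the MCGC in every layer. As $p$ decreases, the clusters of sizes $1,2,3,\dots$ are lost in separate avalanches.

\subsection{Nested layers: critical points of every order}

Partial overlap allows us to control the shape of the transitions as well as their number.

\medskip\noindent\textbf{Result 3.} \emph{There is an absolute constant $\kappa>0$ such that the following hold for all sufficiently large $M$ and every $p_0\in(0,1)$.}

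\emph{(i) For each integer $2\le k\le M^\kappa$ there is an $M$-layer Poisson multiplex whose MCGC has a critical point of order $k$ at $p_0$, with $S(p_0)>0$. The function $S$ is continuous at $p_0$ if $k$ is odd and jumps there if $k$ is even.}

\emph{(ii) There is an $M$-layer Poisson multiplex whose MCGC has at least $M^\kappa$ jumps, each of them hybrid with $\beta=1/2$.}
\medskip

Let $K$ be a large integer and take $B=D=K^{400000}$. We use the variables
\begin{equation}
\xi=(1-e^{-t})^D,\qquad b=\frac{\xi-\xi_0}{1-\xi_0\xi},\qquad \xi_0=1-K^{-7}.
\label{vars}
\end{equation}
Both increase with $t$, and we let $t_0$ be the point where $b=0$. By Eq.~(\ref{fp}), $aS(p)$ is the largest zero of
\begin{equation}
F(p,t)=ap\,\Phi_p(t)-t .
\end{equation}

The idea of the construction is the following. A node without full multilinks is rescued by a link of type $j$ if it has all the marks of the first $j$ blocks, which has probability $\xi^j$. So $\delta_j$ controls the coefficient of $\xi^j$ in $\Phi$. On the other hand $t\simeq\log D+\sum_j\xi^j/j$ has positive coefficients. Mean degrees $\delta_j\propto1/j$ can thus balance the two terms of $F$, and they leave room for adjustments of either sign. Appendix A proves the following exact version.

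\medskip\noindent\textbf{Tuning property.} \emph{Let $K$ be sufficiently large and $\mu=1/[2(K+1)^2]$. Let $\Pi$ be a real polynomial of degree at most $K$, with coefficients at most $\mu$ in absolute value, such that $\Pi(b)\le-\mu b^K$ on $[0,1]$. Then $a$ and the $c_j$ can be chosen, with $p_0c_0=4$, so that:}

\emph{(a) $F(p_0,t)=\Pi(b)+O(b^{K+1})$ as $b\to0$;}

\emph{(b) $F(p_0,t)<0$ for all $t>t_0$;}

\emph{(c) $F$ is analytic and bounded in a complex neighborhood of $(p_0,t_0)$.}

\emph{The neighborhood and the bounds in (a) and (c) do not depend on $\Pi$, and $1\le ap_0/\log D\le10/9$.}
\medskip

Since $\Phi$ is nondecreasing in $p$, we have $\partial_pF\ge a\Phi$, which is bounded below. By the implicit function theorem, the zeros of $F$ near $(p_0,t_0)$ form a curve
\begin{equation}
P(b)-p_0=-F(p_0,t)/G(b).
\label{curve}
\end{equation}
Here $G$ is analytic and bounded near 0, and $G(0)$ is positive and bounded below, uniformly in $\Pi$. By (b), $P>p_0$ for all $t>t_0$.

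For part (i) take $\Pi=-\mu b^k$ with $2\le k\le K$. Then $P(b)-p_0\sim\mu b^k/G(0)$. By (b) and compactness, the largest zero of $F$ tends to $t_0$ as $p\downarrow p_0$. Therefore $S(p)-S(p_0)$ is asymptotically proportional to $(p-p_0)^{1/k}$. For $p<p_0$ there are no zeros with $t\ge t_0$. If $k$ is odd, the largest zero continues along the curve. If $k$ is even, there is no zero near $t_0$, and $S$ jumps.

For part (ii) let $J=\lfloor K/2\rfloor$. Let $Q(x)$ be the monic multiple of the perturbed Chebyshev polynomial $\cos[2J\arccos(x+2)]+\epsilon x$, with $\epsilon>0$ small. All its zeros are real and negative. It has $J$ nondegenerate local minima, whose values are negative and increase from left to right. For small $\sigma>0$ the polynomial $\Pi(b)=-\mu\sigma^{2J}Q(b/\sigma)$ is admissible, and Eq.~(\ref{curve}) gives
\begin{equation}
P(\sigma x)-p_0=\frac{\mu\sigma^{2J}}{G(0)}\,\big[Q(x)+O(\sigma)\big].
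\end{equation}
This holds uniformly on compact sets of complex $x$, and hence also for the derivatives. For small $\sigma$, the function $P$ therefore has $J$ nondegenerate local minima, each lower than all the values of $P$ to its right. At each of them $S(p)$ has a jump followed by a square-root singularity.

Duplicating a layer does not change the mutually connected sets, so both constructions extend from $D^2$ layers to any $M\ge D^2$. Taking $K=\lfloor M^{1/800000}\rfloor$ proves Result 3 with $\kappa=10^{-6}$.

\subsection{The directed component}

For a Poisson multiplex, the equations of Ref.~\cite{Cellai13} state that the directed MCGC has size given by the largest root of $S=p\phi$. Here $\phi$ is the probability that the layers are covered by Poisson$(c_mS)$ multilinks of each type $m$. The next result extends the points with $\beta=1/2$ and $\beta=1/3$ found there. As in Ref.~\cite{BKZ}, we match the Taylor coefficients of a positive series.

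\medskip\noindent\textbf{Result 4.} \emph{For every $M\ge2$ and $p_0\in(0,1)$ there is an $M$-layer Poisson multiplex whose directed MCGC emerges continuously at $p_0$ with $\beta=1/M$.}
\medskip

Set $p_0c_m=1$ for the full multilink. For $1\le j<M$, set $p_0c_m=\epsilon\lambda_j$ for $m=\{j+1,\dots,M\}$ and $p_0c_m=1/\epsilon$ for $m=\{j\}$. Put $x=S/p_0=\epsilon\tau$ and $y=1-e^{-\tau}$. Conditioning on the largest multilink that contains layer $M$ gives
\begin{equation}
\phi=1-e^{-x}+\sum_{j=1}^{M-1}y^j\,e^{-x(1+\epsilon\sum_{i<j}\lambda_i)}\big(1-e^{-\epsilon\lambda_jx}\big).
\end{equation}
The function $H=(\phi/x-1)/\epsilon$ is entire in $\tau$, $\epsilon$ and the $\lambda_j$, and it vanishes at $\tau=0$. At $\epsilon=0$ it equals $-\tau/2+\sum_j\lambda_jy^j$. Since $\tau=\sum_{j\ge1}y^j/j$, the choice $\lambda_j=1/(2j)$ gives $H=-\frac12\sum_{j\ge M}y^j/j$.

The coefficients of $\tau,\dots,\tau^{M-1}$ depend on the $\lambda_j$ through a triangular matrix with unit diagonal. By the implicit function theorem, for small $\epsilon>0$ they still vanish for some positive $\lambda_j$ close to $1/(2j)$. Then $H/\tau^M<0$ on $0\le\tau\le2\sum_j\lambda_j$, by uniform convergence.

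For larger $\tau$, put $\Lambda=1+\epsilon\sum_j\lambda_j$. Layer $M$ must be covered, so $\phi\le1-e^{-\Lambda x}\le\Lambda x/(1+\Lambda x/2)<x$. Thus $\phi<x$ for all $x>0$, and $1-\phi/x$ vanishes exactly to order $M$ at $x=0$. The equation $\phi/x=p_0/p$ then gives $S=0$ for $p\le p_0$ and $S\propto(p-p_0)^{1/M}$ as $p\downarrow p_0$.

\section{Conclusions}

We have shown that link overlap generates multicritical behavior in the MCGC itself, even when all multidegrees are independent and Poisson. The onset is either classical or discontinuous, but the percolating phase can contain critical points of every order and polynomially many hybrid transitions. Arbitrarily many jumps occur already with equivalent layers. The single transition found in the two and three layer ensembles is therefore not a general property of Poisson multiplexes.

Results 2 and 3 are proved for the random multiplex, while Results 1 and 4 concern the message passing equations. We have not optimized $\kappa$. The construction of Result 3 needs a very large number of layers, and the jumps in its part (ii) may be very small. The smallest $M$ that allows two jumps, and the true growth with $M$ of the largest possible order, remain open.

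\appendix

\section{Construction of the critical points in the nested multiplex}

We prove the tuning property. Here $M=D^2$, all $\delta_j$ are evaluated at $p_0$ unless stated otherwise, and $O(\cdot)$ hides absolute constants. Put
\begin{equation}
L=K^9,\quad \delta_0=4,\quad \omega=e^{-4},\quad \theta=1-\omega,\quad \gamma=\frac1{ap_0},\quad A=\frac{2\gamma}{\omega}.
\end{equation}
We will choose $0.9\le\gamma\log D\le1$, with $0\le\delta_j\le A/j$ for $1\le j\le L$ and $\delta_j=0$ for $j>L$. Our value of $D$ ensures that
\begin{equation}
\sum_{j\ge1}\delta_j\le h:=A\sum_{n\le L^3}\frac1n\le\frac{2e^4(1+27\log K)}{\log D}\le\frac1{100}.
\end{equation}

\subsection{Reduction to isolated nodes}

Let $\xi$ be complex, with $|\xi|\le1$ and $0<|1-\xi|\le\eta:=4K^{-6}$. Then $z=1-\xi^{1/D}=(1-\xi)[1+O(\eta)]/D$, so
\begin{equation}
M|z|^2\le4\eta^2,\qquad t=\log D-\log(1-\xi)+O(\eta).
\label{tz}
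\end{equation}
Put $u_j=n_{j,1}$, $v_j=q_j-u_j$ and $y_j=u_j(1-e^{-\delta_jq_j})$. Equations (\ref{merge}) and (\ref{kill}) give
\begin{equation}
u_{j+1}=\xi(u_j-y_j),\qquad v_{j+1}=v_j+y_j-\zeta_j,\qquad \zeta_j=\sum_{s\ge2}\big[1-(1-z^s)^D\big]\tilde n_{j,s},
\label{uv}
\end{equation}
with $u_0=1$ and $v_0=0$.

We show by induction that $|q_j-1|\le1/2$. If this holds up to step $j$, the exponential in Eq.~(\ref{merge}) has modulus at most 1 at each of these steps, and it equals $e^{-4s}$ at step 0. A bound $|n_{i,s}|\le w^s(\Delta s)^{s-1}/s!$ then implies $|\tilde n_{i,s}|\le w^s[(\Delta+\delta_i)s]^{s-1}/s!$, because the sum in Eq.~(\ref{merge}) counts labelled trees with links of two colors. Each deletion multiplies $w$ by at most $(1+|z|^2)^D$, and all the deletions together multiply it by at most 2. Hence
\begin{equation}
|\tilde n_{j,s}|\le(2e^{-4})^s\,\frac{(4.01s)^{s-1}}{s!}\le\frac{0.4^s}{4}.
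\end{equation}
Since $|1-(1-z^s)^D|\le2D|z|^2$ for $s\ge2$, we get $|\zeta_j|\le D|z|^2$. So the $|\zeta_i|$ sum to at most $4\eta^2$. Equation (\ref{uv}) now gives
\begin{equation}
|u_{j+1}|\le\omega|\xi|^{j+1},\qquad |v_{j+1}-\theta|\le\tfrac32\omega h+4\eta^2,
\label{bounds}
\end{equation}
which completes the induction. The induction has room to spare, and it goes through for $p$ in a small fixed complex disc about $p_0$. The series converge uniformly there, which proves (c).

Let $\bar u_j,\bar v_j,\bar q_j,\bar y_j$ solve Eq.~(\ref{uv}) with all $\zeta_j$ set to zero, and put $V(\xi)=\bar v_D=\sum_nV_n\xi^n$. This function is entire and $V_0=\theta$. The same induction gives Eq.~(\ref{bounds}), without the term $4\eta^2$, on the whole unit disc. So $|V|\le1$ there, and $|V_n|\le1$.

For $d_j=|u_j-\bar u_j|+|v_j-\bar v_j|$ we have $d_1=|\zeta_0|$. For $j\ge1$ we have $|y_j-\bar y_j|\le2\delta_jd_j$, and so $d_{j+1}\le(1+4\delta_j)d_j+|\zeta_j|$. Thus $d_D\le4e^{4h}\eta^2$. Since $\Phi=u_D+v_D$,
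\begin{equation}
|\Phi-V(\xi)|\le|\xi|^D+5\eta^2 .
\label{PhiV}
\end{equation}

\subsection{Prescribing the Taylor coefficients}

For power series in $\xi$, write $f\preceq g$ if $|f_n|\le g_n$ for all $n\le L^3$. Let $X=A\sum_{n\ge1}\xi^n/n$. Since $\sum_{0<i<n}1/[i(n-i)]=(2/n)\sum_{0<i<n}1/i$, we have $X^2\preceq2hX$. Hence $Xe^{kX}\preceq e^{2kh}X$ for $k\ge0$. Also
\begin{equation}
\sum_{j\ge1}\delta_j\xi^j\preceq X,\qquad\sum_{j\ge1}\delta_j\xi^{2j}\preceq2X.
\end{equation}
The series $W_j=X+\omega\xi^je^X$ therefore satisfy $\sum_{j\ge1}\delta_jW_j\preceq(h+\omega e^{2h})X\preceq X$.

We claim that $w_j:=\bar q_j-\theta\preceq W_j$ for $j\ge1$. This is clear for $w_1=\omega\xi$. Put $E_j=\exp(-\theta\sum_{1\le i<j}\delta_i)$ and $\ell_j=\omega E_j(1-e^{-\theta\delta_j})$, so that $\ell_j\le\omega\delta_j$. We have
\begin{equation}
\bar u_j=\omega E_j\xi^j\exp\Big(-\sum_{1\le i<j}\delta_iw_i\Big),\qquad
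\bar y_j=\bar u_j\big(1-e^{-\theta\delta_j}\big)+\bar u_je^{-\theta\delta_j}\big(1-e^{-\delta_jw_j}\big).
\end{equation}
Suppose that the claim holds up to $j$. Using $e^Z-1\preceq Ze^Z$ for series $Z$ with nonnegative coefficients, we find
\begin{equation}
\bar y_j-\ell_j\xi^j\preceq\omega\delta_j\xi^j\big(Xe^X+W_je^{2X}\big).
\end{equation}
Summation gives
\begin{equation}
\sum_{1\le i\le j}(\bar y_i-\ell_i\xi^i)\preceq\omega\big(2X^2e^{2X}+2\omega Xe^{3X}\big)\preceq\omega e^{6h}(4h+2\omega)X\preceq\frac{\omega X}{10}.
\end{equation}
Thus $\bar v_{j+1}-\theta=\sum_{1\le i\le j}\bar y_i\preceq1.1\,\omega X\preceq X$. Together with $\bar u_{j+1}\preceq\omega\xi^{j+1}e^X$, this proves the claim for $j+1$.

The series $\bar y_j$ starts with $\ell_j\xi^j$ and depends only on $\delta_1,\dots,\delta_j$. It follows that
\begin{equation}
V_n=\ell_n+g_n,\qquad|g_n|\le\frac{\omega A}{10n}=\frac{\gamma}{5n},\qquad1\le n\le L^3,
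\label{tri}
\end{equation}
where $g_n$ depends only on $\delta_1,\dots,\delta_{n-1}$. As $\delta_n$ runs from 0 to $A/n$, the coefficient $\ell_n$ increases strictly from 0 to at least $\omega\theta e^{-h}A/n>1.9\gamma/n$.

Now let $f_1,f_2,\dots$ be any real numbers with $1/2\le nf_n\le3/2$. Then $\gamma f_n-g_n$ lies between $0.3\gamma/n$ and $1.7\gamma/n$. We can therefore solve $V_n=\gamma f_n$ successively for $\delta_1,\dots,\delta_L$. The solution is unique, satisfies $0<\delta_n<A/n$, and is continuous in $\gamma$ and the $f_n$. For $n>L$ we have $\ell_n=0$. Altogether,
\begin{equation}
V_n=\gamma f_n\quad(1\le n\le L),\qquad V_n\le\gamma f_n\quad(L<n\le L^3).
\label{match}
\end{equation}

\subsection{Removing the errors}

Let $C(b)=\sum_{i=0}^KC_ib^i$ be real with $|C_i|\le2\mu$, and define
\begin{equation}
f(\xi)=\log D-\log(1-\xi)+C(b(\xi))=\sum_{n\ge0}f_n\xi^n .
\end{equation}
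The map $b(\xi)$ sends the unit circle bijectively onto itself, so the mean of $|d(b^i)/d\xi|$ on that circle is $i$. The coefficient of $\xi^n$ in $b^i$ is therefore at most $i/n$ in modulus. Hence $|nf_n-1|\le\sum_ii|C_i|\le1/2$ for $n\ge1$. Also $|f_0-\log D|\le1/(K+1)$. We set $\gamma=\theta/f_0$, which lies in the required range, and choose the $\delta_j$ as above. Then $V$ and $\gamma f$ agree up to order $\xi^L$.

Let $r=K/(K+1)$. On the disc $|b|\le r$, the inverse map $\xi=(b+\xi_0)/(1+\xi_0b)$ gives $|1-\xi|\le\eta$ and $1-|\xi|\ge K^{-8}/4$. There
\begin{equation}
|V-\gamma f|\le\frac{2|\xi|^L}{1-|\xi|}\le8K^8e^{-K/4}.
\end{equation}
We have $F(p_0,t)=\Phi/\gamma-t$ and $1/\gamma=O(\log K)$. Equations (\ref{tz}) and (\ref{PhiV}) thus give
\begin{equation}
F(p_0,t)=C(b)+\mathcal E(b),\qquad|\mathcal E(b)|\le\varepsilon=O(K^{-6})\quad\text{for }|b|\le r,
\end{equation}
uniformly in $C$. The Taylor coefficients $\mathcal E_i$ are real and continuous in $C$. For $i\le K$, Cauchy's estimate gives $|\mathcal E_i|\le\varepsilon r^{-K}\le e\varepsilon\le\mu$.

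The map $C_i\mapsto\Pi_i-\mathcal E_i$ therefore sends the box $|C_i|\le2\mu$ continuously into itself. By Brouwer's theorem it has a fixed point, and we take the corresponding parameters. The difference $F-\Pi$ then vanishes to order $K+1$ at $b=0$, and it is at most $(K+2)\varepsilon$ in modulus on $|b|=r$. By the Schwarz lemma,
\begin{equation}
|F(p_0,t)-\Pi(b)|\le O(K^{-5})\,|b|^{K+1}\qquad(|b|\le r).
\label{local}
\end{equation}
This proves (a).

\subsection{Absence of larger solutions}

To prove (b), we divide the range $t>t_0$ into four parts.

If $0<b\le r$, Eq.~(\ref{local}) gives $F\le-\mu b^K+O(K^{-5})b^{K+1}<0$.

If $b>r$ and $1-\xi\ge1/(20L^2)$, Eq.~(\ref{match}) gives $V\le\gamma f+\xi^{L^3}/(1-\xi)$. This last term and $\xi^D$ are exponentially small in $K$. By Eqs.~(\ref{tz}) and (\ref{PhiV}),
\begin{equation}
F\le C(b)+O(K^{-6})\le\Pi(b)+O(K^{-5})\le-\mu/e+O(K^{-5})<0 .
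\end{equation}

If $1-\xi<1/(20L^2)$ and $t\le\frac32\log D$, then $\xi^D\le e^{-Mz}\le e^{-\sqrt D}$. For real $t$ we have $\zeta_j\ge0$, and $y_j\le\omega\delta_j$ for $j\ge1$. Equation (\ref{uv}) then gives
\begin{equation}
\Phi\le e^{-\sqrt D}+\theta+\omega\sum_{j\ge1}\delta_j\le e^{-\sqrt D}+\gamma\,(f_0+2+2\log L).
\end{equation}
By Eq.~(\ref{tz}), $t\ge\log D+\log(20L^2)-o(1)$. So $F\le2-\log20+o(1)<0$.

Finally, if $t>\frac32\log D$, then $F\le1/\gamma-t<0$.

\section{The large network limit for nested multilinks}

Assume that $pc_0>1$ and that $S$ is continuous at $p$. Let $\Gamma$ be the giant cluster of full multilinks. It is mutually connected and has size of order $N$. Asymptotic statements below hold with probability tending to one.

\subsection{Replacing private links by thresholds}

We use a variant of Sellke's construction for epidemics \cite{Sellke}. Condition on the kept nodes and the shared links. For sets of kept nodes $\Gamma\subseteq W\subseteq W'$, call $W'$ \emph{good over $W$} if, in every layer, each node of $W'$ is joined to $W$ by a path inside $W'$. The largest set good over $\Gamma$ is the maximal mutually connected set containing $\Gamma$.

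In a second model we discard the private links. Each node $i$ instead has independent thresholds $\tau_i^\alpha$, with $\Pr(\tau_i^\alpha>k)=(1-a/N)^k$. For a layer $\alpha$, start with $W$ and repeatedly add any node of $W'$ that either has a shared $\alpha$-link to a node already reached, or has $\tau_i^\alpha$ at most the number of nodes reached. Call $W'$ good over $W$ if this exhausts $W'$ for every $\alpha$.

The probability $\psi(W,W')$ that $W'$ is good over $W$ is the same in the two models. Indeed, examine the reached nodes one at a time and reveal their private $\alpha$-links to the unreached nodes. The $k$th node examined hits an unreached node $i$ with conditional probability $a/N$. This is also the conditional probability that $\tau_i^\alpha=k$.

In both models, unions of sets good over $W$ are good over $W$. If $W'$ is good over $W$, a larger set is good over $W$ exactly when it is good over $W'$. Goodness of $W'$ depends on the private links or thresholds inside $W'$, and goodness over $W'$ depends on the others. Let $\chi(W)$ be the probability that no larger set is good over $W$. The largest set good over $W$ then equals $W'$ with probability $\psi(W,W')\chi(W')$, so
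\begin{equation}
\sum_{W'\supseteq W}\psi(W,W')\chi(W')=1 .
\end{equation}
Since $\psi(W,W)=1$, this determines $\chi$ from $\psi$ by downward induction. The largest set $W^*$ good over $\Gamma$ therefore has the same law in both models, and we study it in the second.

\subsection{Upper and lower bounds}

For $x>0$, mark node $i$ in layer $\alpha$ if $\tau_i^\alpha\le xN$, and regard $\Gamma$ as marked in all layers. Let $U(x)$ be the set produced by the steps of Section III B, with $z=e^{-ax}+o(1)$.

At each step, the first and second moments of the number of clusters of each fixed size show that their densities converge to those in Eqs.~(\ref{merge}) and (\ref{kill}). Clusters larger than $s$ lose at most $NDz^s$ nodes on average. Letting $s\to\infty$ gives
\begin{equation}
|U(x)|/N\to p\,\Phi_p(ax).
\label{LLN}
\end{equation}
By monotonicity and continuity, the convergence is uniform on compact sets of $x>0$.

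All the clusters that avoid $\Gamma$ have size $o(N)$. At step 0 this is classical, and a step with $c_j=0$ creates no new cluster. At any other step, first reveal the new links that do not touch the cluster of $\Gamma$. They create at most $1/\epsilon$ clusters of size at least $\epsilon N$, and each of these then receives a link to $\Gamma$.

For the upper bound, let $|W^*|=xN$. In each layer, every cluster of shared links in $W^*$ that avoids $\Gamma$ is first entered through a threshold at most $xN$. Hence $W^*\subseteq U(x)$, and $x\le p\Phi_p(ax)+o(1)$. Since $p\Phi_p(ax)<x$ for all $x>S(p)$, we get $x\le S(p)+o(1)$.

For the lower bound, take $x=S(p')$ with $p'$ slightly below $p$, so that $p\Phi_p(ax)>x$. Condition on the marks, and hence on $U=U(x)$. Fix a layer $\alpha$ and $0\le x'\le x$. Every cluster of shared $\alpha$-links in $U$ that avoids $\Gamma$ contains a marked node. By concavity of $1-e^{-ax}$, the threshold of this node is at most $x'N$ with conditional probability at least $x'/x-o(1)$, independently for different clusters. These clusters have size $o(N)$. By Chebyshev's inequality, the clusters that contain $\Gamma$ or a threshold at most $x'N$ have total size at least
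\begin{equation}
|\Gamma|+\frac{x'}{x}\big(|U|-|\Gamma|\big)-o(N).
\end{equation}
Monotonicity makes this bound uniform in $x'$. The bound is linear in $x'$, and at both ends of $[0,x]$ it exceeds $x'N$ by an amount of order $N$. So it does so throughout.

The growth process in $U$ therefore cannot stop with at most $xN$ nodes. Once it has more, it reaches every marked node and exhausts $U$. Thus $U$ is good over $\Gamma$, and $|W^*|\ge xN$. Letting $p'\uparrow p$ gives $|W^*|/N\to S(p)$.

It remains to exclude large mutually connected sets that avoid $\Gamma$ in the original model. After the removal of $\Gamma$, at most $1/\epsilon$ maximal mutually connected sets have size at least $\epsilon N$. They are independent of the private links to $\Gamma$. Each of them therefore has such a link in every layer and is contained in $W^*$. Hence $S_N(p)\to S(p)$ in probability.

\end{document}
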